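\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Localizing solutions for adiabatic shear of temperature dependent fluids via a global contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katsaounis, Olivier and Tzavaras showed that the adiabatic shear of a non-Newtonian fluid with an exponential viscosity law admits self-similar solutions whose strain rate concentrates at a point. They obtained the profile from a heteroclinic orbit of a planar system. We give a short proof of their theorem, for all values of the parameters, including the regularity of the profile at the origin and its behavior at infinity. The reciprocal of the dissipation is the fixed point of an explicit map built from two averages, and this map is a global contraction in the logarithmic distance. No phase plane analysis is needed. The same estimate shows that the profile is unique.
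\end{abstract}

\maketitle

\section{Introduction}

When a metal is sheared rapidly, the heat produced by the deformation has no time to escape. Hot regions soften and take up more of the shear, which heats them further, and the deformation may concentrate in a shear band \cite{ZH,Wr}. A basic model for this mechanism is the adiabatic shear of a non-Newtonian fluid whose viscosity decays exponentially with the temperature,
\begin{equation}\label{pde}
u_t=\sigma_{xx},\qquad \theta_t=\sigma u,\qquad \sigma=e^{-\alpha\theta}u^n ,
\qquad (x,t)\in\R\times[0,\infty).
\end{equation}
Here $u$ is the strain rate, $\sigma$ the stress and $\theta$ the temperature. The constants $\alpha>0$ and $n>0$ measure thermal softening and rate sensitivity. Uniform shear is the solution
\begin{equation}\label{uss}
u_s=1,\qquad \theta_s(t)=\tfrac1\alpha\log(\alpha t+c_0),\qquad
\sigma_s(t)=\frac1{\alpha t+c_0},\qquad c_0=e^{\alpha\theta_0}.
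\end{equation}

Formal asymptotics \cite{KT,KT2} predicted that the instability of uniform shear leads to localization. Katsaounis, Olivier and Tzavaras \cite{KOT} confirmed this for \eqref{pde} by constructing, for each $\lambda>0$, a solution with strain rate
\begin{equation}\label{phi}
u(x,t)=\phi(t)\,U\big(\sqrt\lambda\,x\,\phi(t)\big),\qquad
\phi(t)=\big(1+\tfrac{\alpha}{c_0}t\big)^{\lambda/\alpha}.
\end{equation}
The difficulty is to find the profile, which solves a system of differential equations that is singular at the origin. In \cite{KOT} this system is turned into an autonomous planar one. Linearization at two equilibria, an invariant region, the stable manifold of a saddle and the Poincar\'e--Bendixson theorem then produce a heteroclinic orbit. Finally, the asymptotics of orbits near a node are used to fit the initial value and to prove regularity at the origin. Later constructions for power laws also go through a heteroclinic orbit, found numerically in \cite{KLT} and by geometric singular perturbation theory in \cite{LT,LKT}; see \cite{AKT} for recent work on localizing solutions of a diffusion-relaxation system. For the exponential law we know of no proof other than that of \cite{KOT}.

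The purpose of this note is to give a direct proof of the main theorem of \cite{KOT} (Theorem 6.1 there), together with all the assertions about the profile (Theorem 5.1 there). Let $b$ be the reciprocal of the dissipation of the profile. The momentum equation expresses the squared stress through an average of $1/b$. The energy equation, integrated from infinity, expresses $b$ through an average involving the squared stress. We show that the composition of these two averages is a contraction, with no smallness assumption. The behavior at infinity is built into the function space, the initial value is built into the map, and regularity at the origin follows by differentiating under an integral sign. Apart from calculus, we use only dominated convergence and Banach's fixed point theorem.

Several ingredients are borrowed. The form of the solutions, the profile equations and the variable $b$ come from \cite{KOT}, and \eqref{red} below is the planar system of that paper in other coordinates. Integrating an unstable component from infinity is the Lyapunov--Perron device from the proof of the local stable manifold theorem \cite[Ch.~13]{CL}. The logarithmic distance is the metric of Thompson \cite{Th}, a standard tool for order-preserving maps. What we add is the observation that, in these variables, the resulting integral operator contracts globally.

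Section \ref{secaux} constructs the profile. Section \ref{secloc} checks that it generates a localizing solution of \eqref{pde}, and Section \ref{secsum} summarizes the argument.

\section{The auxiliary problem}\label{secaux}

Fix $\alpha,n,\nu,\Sigma_0>0$. The profile $(U,\Sigma,\Theta)(\xi)$ is required to solve
\begin{equation}\label{ode}
\begin{aligned}
\Sigma'&=\xi U,\\
\nu\big(\tfrac{n+1}{\alpha}+\xi\Theta'\big)&=\Sigma U-1,\\
\Sigma&=e^{-\alpha\Theta}U^n,
\end{aligned}
\end{equation}
with $\Sigma(0)=\Sigma_0$. We use the constants
\begin{equation}\label{const}
c_\nu=1+\nu\,\frac{n+1}{\alpha},\qquad
\gamma=1-\frac1{c_\nu}=\frac{\nu(n+1)}{\alpha c_\nu},\qquad
m=\frac{\alpha c_\nu}{n\nu}=\frac{\alpha}{n\nu}+\frac{n+1}{n}.
\end{equation}
For all values of the parameters, $0<\gamma<1$ and $m>1$.

\begin{theorem}\label{profile}
The system \eqref{ode} has an even solution $(U,\Sigma,\Theta)$ on $\R$, with $U>0$ and $\Sigma>0$, such that:
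\begin{enumerate}
\item[(i)] Its values at the origin are
\[
\Sigma(0)=\Sigma_0,\qquad U(0)=U_0:=\frac{c_\nu}{\Sigma_0},\qquad
\Theta(0)=\Theta_0:=\tfrac{n+1}{\alpha}\log U_0-\tfrac1\alpha\log c_\nu .
\]
\item[(ii)] As $\xi\to\infty$,
\[
U(\xi)=\frac1\xi+o\Big(\frac1\xi\Big),\qquad \Sigma(\xi)=\xi+o(\xi),\qquad
\Theta(\xi)=-\tfrac{n+1}{\alpha}\log\xi+o(1).
\]
\item[(iii)] $U,\Theta\in C^1(\R)$ and $\Sigma\in C^2(\R)$. Moreover $U'(0)=\Sigma'(0)=\Theta'(0)=0$ and, as $\xi\to0$,
\[
U(\xi)=U_0+o(\xi),\qquad \Sigma(\xi)=\Sigma_0+\tfrac12U_0\xi^2+o(\xi^2),\qquad
\Theta(\xi)=\Theta_0+o(\xi).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1. Reduction.} For positive $C^1$ functions $b$ and $\Sigma$, set
\begin{equation}\label{vars}
U=\frac1{b\Sigma},\qquad
\Theta=-\tfrac n\alpha\log b-\tfrac{n+1}{\alpha}\log\Sigma,\qquad
s=\frac{\xi^2}{\Sigma^2}.
\end{equation}
Then the third equation of \eqref{ode} holds identically. The first becomes $(\Sigma^2)'=2\xi/b$, which implies $b\,\xi\Sigma'/\Sigma=s$. The second reads $c_\nu+\nu\xi\Theta'=1/b$. Multiplied by $b/c_\nu$, it becomes
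\[
b-\tfrac1m\,\xi b'-\gamma\, b\,\xi\Sigma'/\Sigma=1-\gamma .
\]
Hence \eqref{ode} is equivalent to
\begin{equation}\label{red}
(\Sigma^2)'=\frac{2\xi}{b},\qquad b-\tfrac1m\,\xi b'=1-\gamma+\gamma s .
\end{equation}
We will integrate the first equation from the origin and the second from infinity.

\medskip
{\it Step 2. The contraction.} Let $X$ be the set of even continuous functions $b:\R\to[1-\gamma,1]$ with $b(\xi)\to1$ as $\xi\to\infty$, and let
\[
d(b_1,b_2)=\sup_{\xi}\,\big|\log b_1(\xi)-\log b_2(\xi)\big| .
\]
The set $X$ contains the constant $1$, and $(X,d)$ is complete because its defining conditions are preserved under uniform limits. For $b\in X$ define $\Sigma_b>0$, $s_b$ and $Tb$ by
\begin{gather}
\label{Sb}
\Sigma_b(\xi)^2=\Sigma_0^2+\xi^2\int_0^1\frac{2r\,dr}{b(r\xi)},\qquad
s_b(\xi)=\frac{\xi^2}{\Sigma_b(\xi)^2},\\
\label{T}
(Tb)(\xi)=\int_1^\infty\big(1-\gamma+\gamma\,s_b(r\xi)\big)\,\frac{m\,dr}{r^{m+1}} .
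\end{gather}
Both weights, $2r\,dr$ and $m\,r^{-m-1}dr$, have total mass one. Since $1\le1/b\le c_\nu$,
\begin{equation}\label{bounds}
\Sigma_0^2+\xi^2\le\Sigma_b(\xi)^2\le\Sigma_0^2+c_\nu\xi^2 ,
\end{equation}
and so $0\le s_b<1$. By dominated convergence in \eqref{Sb}, the even function $s_b$ is continuous and tends to $1$ at infinity. Dominated convergence in \eqref{T} then shows that $Tb\in X$.

Let $b_1,b_2\in X$ and $\delta=d(b_1,b_2)$. From $e^{-\delta}b_2\le b_1\le e^{\delta}b_2$ and \eqref{Sb} we get $e^{-\delta}s_{b_2}\le s_{b_1}\le e^{\delta}s_{b_2}$. On the half-line $z\le0$, the function $z\mapsto\log(1-\gamma+\gamma e^z)$ has derivative
\[
0<\frac{\gamma e^z}{1-\gamma+\gamma e^z}\le\gamma .
\]
The mean value theorem, applied between $\log s_{b_1}(\xi)$ and $\log s_{b_2}(\xi)$, gives
\[
1-\gamma+\gamma s_{b_1}(\xi)\le e^{\gamma\delta}\big(1-\gamma+\gamma s_{b_2}(\xi)\big)
\]
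for $\xi\ne0$, and for $\xi=0$ this is trivial. Integration yields $Tb_1\le e^{\gamma\delta}\,Tb_2$. By symmetry,
\begin{equation}\label{contr}
d(Tb_1,Tb_2)\le\gamma\,d(b_1,b_2).
\end{equation}
By Banach's theorem, $T$ has a fixed point $b\in X$. We write $\Sigma=\Sigma_b$ and $s=s_b$.

\medskip
{\it Step 3. The fixed point solves \eqref{red} on $\R$.} Formula \eqref{Sb} says that $\Sigma^2=\Sigma_0^2+\int_0^\xi 2y\,dy/b(y)$. Thus $\Sigma\in C^1(\R)$, and the first equation of \eqref{red} holds. It follows that
\[
s'=\frac{2\xi}{\Sigma^2}\Big(1-\frac sb\Big)
\]
is continuous on $\R$, and it is bounded by \eqref{bounds}. As $m>1$, we may differentiate $b=Tb$ under the integral sign:
\[
b'(\xi)=\gamma m\int_1^\infty s'(r\xi)\,r^{-m}\,dr ,
\]
and the right side is continuous on $\R$. Since $\xi s'(r\xi)=\partial_r[s(r\xi)]$, an integration by parts gives
\[
\tfrac1m\,\xi b'(\xi)=-\gamma s(\xi)+\gamma\int_1^\infty s(r\xi)\,\frac{m\,dr}{r^{m+1}}
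=-\gamma s(\xi)+b(\xi)-(1-\gamma).
\]
This is the second equation of \eqref{red}.

\medskip
{\it Step 4. Properties.} Define $U$ and $\Theta$ by \eqref{vars}. Then $(U,\Sigma,\Theta)$ is an even $C^1$ solution of \eqref{ode} on $\R$. We have $\Sigma(0)=\Sigma_0$ and $s(0)=0$, so $b(0)=1-\gamma=1/c_\nu$ by \eqref{red}. This gives (i). At infinity $s\to1$ and $b\to1$, so $\Sigma/\xi\to1$, and \eqref{vars} gives (ii). Finally, even $C^1$ functions have zero derivative at the origin, and $\Sigma'=\xi U$ shows that $\Sigma\in C^2(\R)$ with $\Sigma''(0)=U_0$. Taylor's formula gives (iii).
\end{proof}

The next statement is not needed for the main theorem. Its first part shows that our profile is the one constructed in \cite{KOT}, since (i) and (ii) imply $\inf\Sigma U>0$.

\begin{proposition}\label{extra}
Let $(U,\Sigma,\Theta)$ be the solution constructed above.
\begin{enumerate}
\item[(a)] It is the only $C^1$ solution of \eqref{ode} on $(0,\infty)$ with $U,\Sigma>0$, $\Sigma(0+)=\Sigma_0$ and $\inf\Sigma U>0$.
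\item[(b)] On $[0,\infty)$, $\Sigma$ is strictly increasing, while $U$ and $\Theta$ are strictly decreasing.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(\tilde U,\tilde\Sigma,\tilde\Theta)$ be such a solution, and put $\tilde b=1/(\tilde\Sigma\tilde U)$ and $M=\sup\tilde b<\infty$. By Step 1, $(\tilde b,\tilde\Sigma)$ solves \eqref{red} on $(0,\infty)$. The first equation shows that $\tilde\Sigma=\Sigma_{\tilde b}$ is given by \eqref{Sb}, so that $0\le s_{\tilde b}\le M$. The second can be written as
\[
(\xi^{-m}\tilde b)'=-m\,\xi^{-m-1}(1-\gamma+\gamma s_{\tilde b}).
\]
Integrating from $\xi$ to $\infty$, we find $\tilde b=T\tilde b$ on $(0,\infty)$. Hence $1-\gamma\le\tilde b\le1-\gamma+\gamma M$, which forces $M\le1$. The proof of \eqref{contr} applies to any two continuous functions from $(0,\infty)$ to $[1-\gamma,1]$. Therefore $d(\tilde b,b)\le\gamma\,d(\tilde b,b)<\infty$, and $\tilde b=b$. The claim follows from \eqref{Sb} and \eqref{vars}.

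(b) If $f\in X$ is nondecreasing on $[0,\infty)$, then $1/s_f=\Sigma_0^2/\xi^2+\int_0^1 2r\,dr/f(r\xi)$ is decreasing on $(0,\infty)$, so $Tf$ is nondecreasing on $[0,\infty)$. The same is therefore true of $b=\lim_{j\to\infty}T^j1$. Since $\Sigma'=\xi U>0$ for $\xi>0$, the claim follows from \eqref{vars}.
\end{proof}

\section{Localization}\label{secloc}

We can now prove the main theorem of \cite{KOT}.

\begin{theorem}\label{main}
Let $\alpha,n,\lambda,\Sigma_0>0$ and $\theta_0\in\R$. Let $\theta_s$, $\sigma_s$ and $\phi$ be given by \eqref{uss} and \eqref{phi}, and let $(U,\Sigma,\Theta)$ be the even profile of Theorem \ref{profile} with $\nu=\lambda$. Then, with $\xi=\sqrt\lambda\,x\,\phi(t)$, the functions
\begin{equation}\label{sol}
\begin{aligned}
u(x,t)&=\phi(t)\,U(\xi),\\
\sigma(x,t)&=\sigma_s(t)\,\phi(t)^{-1}\,\Sigma(\xi),\\
\theta(x,t)&=\big(1+\lambda\tfrac{n+1}{\alpha}\big)\theta_s(t)-\lambda\tfrac{n+1}{\alpha}\theta_0+\Theta(\xi)
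\end{aligned}
\end{equation}
form a classical solution of \eqref{pde} on $\R\times[0,\infty)$.
\end{theorem}

\begin{remark}\rm
These solutions localize at $x=0$. There we have
\[
u(0,t)=U_0\,\phi(t)\to\infty,\qquad \frac{\sigma(0,t)}{\sigma_s(t)}=\frac{\Sigma_0}{\phi(t)}\to0 .
\]
For fixed $x\neq0$, on the other hand, Theorem \ref{profile}(ii) gives
\[
u(x,t)\to\frac1{\sqrt\lambda\,|x|},\qquad
\frac{\sigma(x,t)}{\sigma_s(t)}\to\sqrt\lambda\,|x|\qquad\text{as }t\to\infty .
\]
By Proposition \ref{extra}(b), at every time the strain rate and the temperature decrease strictly with $|x|$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{uss} and \eqref{phi}, $\dot\theta_s=\sigma_s=e^{-\alpha\theta_s}$ and $\log\phi=\lambda(\theta_s-\theta_0)$. Hence $\dot\phi=\lambda\sigma_s\phi$, $\xi_t=\lambda\sigma_s\xi$ and $\theta=\theta_s+\frac{n+1}{\alpha}\log\phi+\Theta(\xi)$. The regularity in Theorem \ref{profile}(iii) and the three equations \eqref{ode} give
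\begin{align*}
u_t&=\lambda\sigma_s\phi\,(\xi U)'=\lambda\sigma_s\phi\,\Sigma''=\sigma_{xx},\\
\theta_t&=\sigma_s\Big(1+\lambda\big(\tfrac{n+1}{\alpha}+\xi\Theta'\big)\Big)=\sigma_s\,\Sigma U=\sigma u,\\
e^{-\alpha\theta}u^n&=\sigma_s\,\phi^{-(n+1)}e^{-\alpha\Theta}\,\phi^nU^n=\sigma_s\,\phi^{-1}\Sigma=\sigma. \qedhere
\end{align*}
\end{proof}

\section{Summary and conclusions}\label{secsum}

The localizing solutions \eqref{sol} are determined by the fixed point of the map \eqref{Sb}--\eqref{T}. The proof rests on two inequalities, both automatic from \eqref{const}: $\gamma<1$ makes the map a contraction, and $m>1$ makes its fixed point continuously differentiable across the origin. The construction also yields uniqueness, monotonicity and the bounds \eqref{bounds}. It is constructive as well, since the iterates starting from the constant $1$ satisfy $d(T^j1,b)\le\gamma^j\log c_\nu$. The argument uses the exponential law through the linearity of the second equation of \eqref{red} in $b$, and we make no claim for the power laws treated in \cite{LT,LKT}.

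\end{document}
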